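# Optimality of frequency chirps for pair production in differently polarized electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron-positron pair production in homogeneous electric fields is treated analytically for weak, long pulses of fixed fluence. Occupation numbers remain of order one in this limit, so finite-order perturbation theory does not apply. We derive the momentum spectrum and number density of a linearly chirped pulse of any ellipticity in closed form. The polarization degeneracy seen numerically at large chirps is lifted by Pauli blocking: for each frequency sweep, linear polarization is strictly best, by a factor of up to two. We then prove an upper bound for arbitrary waveforms with small field and small vector potential. It shows that no such waveform outperforms a chirp of the same power spectrum and polarization. This determines the optimal pulse of constant polarization at given fluence and bandwidth. Time-dependent polarization can add at most 20%.

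## I. Introduction

The creation of electron-positron pairs by a slowly varying electric field, the Sauter-Schwinger effect [1], is exponentially small below the critical field $E_{cr}=m^2/e$. Frequency chirps are one way to raise the yield [2]. Olugh, Li, Xie and Alkofer [3] solved the Dirac-Heisenberg-Wigner equations numerically for

$$
\mathbf E(t)=\frac{E_0\,e^{-t^2/2\tau^2}}{\sqrt{1+\delta^2}}\,(\cos\Phi,\ \delta\sin\Phi,\ 0),\qquad \Phi=bt^2+\omega t+\phi,\quad |\delta|\le1. \tag{1}
$$

They found that the chirp $b$ raises the number density by three to four orders of magnitude and makes it almost independent of the ellipticity $\delta$. To identify the mechanism, they called for a study of weaker and much longer pulses.

The degeneracy has since been found numerically for two-color fields and quadratic chirps [4]. Five chirp families were ranked numerically in Ref. [5], where the largest yield was traced to spectral weight above $2m$. Pulse shapes have also been optimized numerically [6]. The closest such study is Ref. [7], which treats rotating fields at fixed fluence and bandwidth. These computations cover finitely many parameters and give no upper bound on what other pulses could achieve.

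Here we solve the weak, long-pulse limit of Eq. (1) and prove such a bound, which chirps attain. The bound is uniform in the pulse duration and assumes no carrier-envelope form.

Several tools come from earlier work.

- The Landau-Zener formula [8] was applied to pair creation by tunneling in Ref. [9]. We apply it to a swept one-photon resonance, as in adiabatic rapid passage; see Ref. [10] for a rigorous treatment of complete inversion.
- The model for our bound is the Zakharov-Shabat trace formula [11], which gives minimum-energy pulses in magnetic resonance [12].
- The localization of trace inequalities by harmonic measure is due to Killip [13].

The Dirac problem is not of Zakharov-Shabat form, since its couplings and level spacing depend on the time-dependent kinetic momentum. Controlling this dependence for arbitrarily long times is the main technical step.

We set $\hbar=c=m=1$ and treat the field as prescribed. Section II introduces the formalism, and Sec. III states the results for number densities. Section IV derives the spectra and their polarization dependence. Section V proves the bound, and Sec. VI concludes.

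## II. Theoretical description: Two-level equations

Let $\mathbf F=e\mathbf E$ be continuous, bounded, integrable and confined to the $xy$-plane. Define

$$
\mathbf a(t)=\int_{-\infty}^t\mathbf F\,dt',\qquad \hat{\mathbf F}(\nu)=\int\mathbf F e^{i\nu t}dt,\qquad W=\int|\mathbf F|^2dt=\frac1\pi\int_0^\infty|\hat{\mathbf F}|^2d\nu .
$$

We call $W$ the fluence. The kinetic momentum is $\mathbf p=\mathbf q+\mathbf a(t)$, and we put $\Omega=\sqrt{1+\mathbf p^2}$ and $\mu=\sqrt{1+q_3^2}$.

The Dirac matrices $\alpha_1$, $\alpha_2$ and $(q_3\alpha_3+\gamma^0)/\mu$ are constant anticommuting involutions with traceless product. The Hamiltonian therefore splits into two spin blocks,

$$
H_\lambda=p_1\sigma_1+\lambda p_2\sigma_2+\mu\sigma_3,\qquad\lambda=\pm1 .
$$

The eigenvectors for $\pm\Omega$ are

$$
u_+=\frac{(\Omega+\mu,\ p_1+i\lambda p_2)}{\sqrt{2\Omega(\Omega+\mu)}},\qquad u_-=\frac{(-p_1+i\lambda p_2,\ \Omega+\mu)}{\sqrt{2\Omega(\Omega+\mu)}} .
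$$

For the state $\psi_+u_++\psi_-u_-$ the Dirac equation reads

$$
\dot\psi_+=-i(\Omega+\mathbf F\cdot\mathbf c)\psi_++\mathbf F\cdot\boldsymbol\theta\,\psi_-,\qquad
\dot\psi_-=i(\Omega+\mathbf F\cdot\mathbf c)\psi_--\mathbf F\cdot\boldsymbol\theta^\sharp\psi_+ . \tag{2}
$$

Dot products are bilinear. The planar vectors $\mathbf c,\boldsymbol\theta,\boldsymbol\theta^\sharp$ are analytic in $(p_1,p_2,\mu)$ and homogeneous of degree $-1$. For real momenta, $\mathbf c$ is real, $\boldsymbol\theta=u_+^\dagger(\sigma_1,\lambda\sigma_2)u_-/2\Omega$ and $\boldsymbol\theta^\sharp=\bar{\boldsymbol\theta}$. The ratio $r=\psi_+/\psi_-$ obeys

$$
\dot r=-2i(\Omega+\mathbf F\cdot\mathbf c)\,r+\mathbf F\cdot\boldsymbol\theta+\mathbf F\cdot\boldsymbol\theta^\sharp r^2 . \tag{3}
$$

Starting from the vacuum, $\psi_+=0$ and $|\psi_-|=1$, the spectrum and number density are

$$
f_\lambda(\mathbf q)=\lim_{t\to\infty}|\psi_+|^2,\qquad n=\sum_\lambda\int\frac{d^3q}{(2\pi)^3}f_\lambda .
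$$

For a complex planar vector $\mathbf e$, a trace of Pauli matrices gives

$$
4\Omega^2|\mathbf e\cdot\boldsymbol\theta|^2=|\mathbf e|^2-\frac{|\mathbf e\cdot\mathbf p|^2}{\Omega^2}+i\lambda\frac\mu\Omega(e_1\bar e_2-e_2\bar e_1). \tag{4}
$$

The polarization of Eq. (1) is $\mathbf e_\delta=(1,i\delta)/\sqrt{1+\delta^2}$. For it, Eq. (4) equals

$$
\kappa_\lambda(\mathbf p)=1-\frac{p_1^2+\delta^2p_2^2}{(1+\delta^2)\Omega^2}+\lambda\zeta\frac\mu\Omega,\qquad\zeta=\frac{2\delta}{1+\delta^2}. \tag{5}
$$

Let $\langle\cdot\rangle$ denote the average over spin and momentum direction on the shell $2\Omega=\nu$. The speed on this shell is $v=\sqrt{1-4/\nu^2}$. With $h(x)=1-e^{-x}$, we assign to a power spectrum $S\ge0$ the density

$$
\mathcal N_\delta[S]=\int_2^\infty\frac{v\nu^2d\nu}{8\pi^2}\,Y_\delta\!\left(\frac{S(\nu)}{\nu^2},v\right),\qquad Y_\delta(x,v)=\langle h(x\kappa)\rangle . \tag{6}
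$$

## III. Analytical results for number densities

### A. Chirped pulses

Fix $\omega$, $\beta>0$ and a real Schwartz function $g$, and consider

$$
\mathbf F(t)=\tau^{-1/2}g(t/\tau)\,\mathrm{Re}\big(\mathbf e_\delta e^{-i\Phi}\big),\qquad b=\beta/\tau,\qquad\tau\to\infty . \tag{7}
$$

Equation (1) is the case $g(s)=eE_0\sqrt\tau\,e^{-s^2/2}$, with $E_0^2\tau$ and $b\tau$ held fixed. The instantaneous frequency $\omega+2bt$ passes first through $-2\Omega$ and later through $+2\Omega$. These two sweeps carry the spectra

$$
S_\pm(\nu)=\frac{\pi}{4\beta}\,g\!\left(\frac{\pm\nu-\omega}{2\beta}\right)^2 .
$$

For the Gaussian pulse (1),

$$
S_\pm(\nu)=\frac{\pi e^2E_0^2}{4b}\exp\left[-\frac{(\nu\mp\omega)^2}{4b^2\tau^2}\right]. \tag{8}
$$

Between the sweeps, every mode receives the impulse $\mathbf d=\mathbf a(\infty)$. It stays bounded but may oscillate with $\tau$. Put

$$
P^-_\lambda=h\!\left(\frac{S_-(2\Omega)\,\kappa_{-\lambda}}{4\Omega^2}\right)_{\mathbf p=\mathbf q},\qquad
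P^+_\lambda=h\!\left(\frac{S_+(2\Omega)\,\kappa_{\lambda}}{4\Omega^2}\right)_{\mathbf p=\mathbf q+\mathbf d}.
$$

**Theorem 1.** For the pulses (7),

$$
n=\mathcal N_\delta[S_+]+\mathcal N_\delta[S_-]-2\sum_\lambda\int\frac{d^3q}{(2\pi)^3}P_\lambda^+P_\lambda^-+o(1). \tag{9}
$$

In particular, if $g$ has compact support in $\{\omega+2\beta s>0\}$, there is a single sweep and $n\to\mathcal N_\delta[S_+]$.

The whole limiting yield thus comes from the one-photon resonance. Higher resonances contribute $o(1)$.

### B. Polarization

**Theorem 2.** For $x>0$, $0<v<1$ and $\delta\ne0$,

$$
\tfrac12Y_0(2x,v)\le Y_\delta(x,v)<Y_0(x,v).
$$

Hence $\frac12\mathcal N_0[S]<\mathcal N_\delta[S]<\mathcal N_0[S]$ for every integrable $S$ with weight above threshold. The constant $\frac12$ is best possible.

The origin of the degeneracy is visible in Eq. (5). The mean $\langle\kappa\rangle=1-v^2/3$ does not depend on $\delta$, so polarization first enters through Pauli blocking:

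$$
Y_0-Y_\delta=\frac{\zeta^2x^2}{2}\left(1-\frac{2v^2}3-\frac{v^4}{15}\right)+O(x^3). \tag{10}
$$

### C. Arbitrary waveforms

Let $\xi=\max(\sup|\mathbf F|,\sup|\mathbf a|)$. For $\eta>0$, define the smoothed first-order probability

$$
\Gamma^\eta_\lambda(\mathbf q)=\int_{\mathbb R}\frac{d\nu}\pi\,\frac{2\eta v\,|\hat{\mathbf F}(\nu)\cdot\boldsymbol\theta|^2}{(\nu-2\Omega)^2+4\eta^2v^2}, \tag{11}
$$

where $\Omega$, $\boldsymbol\theta$ and $v=|\mathbf q|/\Omega$ are evaluated at $\mathbf p=\mathbf q$.

**Theorem 3.** (a) There are absolute constants $C,\varepsilon_0>0$ with the following property. If $\xi\le\varepsilon^5$ and $\varepsilon\le\varepsilon_0$, then for any shape, duration and polarization,

$$
n\le\sum_\lambda\int\frac{d^3q}{(2\pi)^3}\,h(\Gamma^\eta_\lambda)+C\varepsilon(W+\varepsilon^2),\qquad\eta=\varepsilon^3. \tag{12}
$$

(b) Consider a sequence of pulses with $\xi\to0$ whose spectral measures $\hat{\mathbf F}\hat{\mathbf F}^\dagger d\nu$ converge on $[0,\infty)$ against bounded continuous functions. Let $\mathsf S(\nu)$ be the density of the absolutely continuous part of the limit. Then

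$$
\limsup n\le\sum_\lambda\int\frac{d^3q}{(2\pi)^3}\,h\Big(\sum_{i,j}\theta_i\,\mathsf S_{ij}(2\Omega)\,\bar\theta_j\Big). \tag{13}
$$

For constant polarization, $\mathsf S=S\,\mathbf e_\delta\mathbf e_\delta^\dagger$, the right side is $\mathcal N_\delta[S]$. By Theorem 1 this is exactly the yield of a single linear sweep. No other choice of spectral phase does better.

The smallness of $\mathbf a$ cannot be dropped. Take $\delta=0$ and a compactly supported $g$ with $S_+=S_-$ above threshold, and add a bump at zero frequency that makes $|\mathbf d|$ large. The overlap in Eq. (9) then vanishes, and $n\to2\mathcal N_0[S_+]>\mathcal N_0[2S_+]$.

### D. The optimal pulse

Fix $W>0$ and a band $I=[\nu_1,\nu_2]$ with $0<\nu_1<\nu_2$ and $\nu_2>2$. Call a sequence of pulses *admissible* if $\xi\to0$, the fluence tends to $W$, and the fluence outside $I$ tends to zero. It has *constant polarization* $\delta$ if the part of $\hat{\mathbf F}$ orthogonal to $\mathbf e_\delta$ tends to zero in $L^2(0,\infty)$.

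For $\Lambda>0$, define $x(\nu)$ by

$$
v\int_0^1(1-v^2u^2)\,e^{-x(1-v^2u^2)}\,du=\Lambda \tag{14}
$$

where $\nu\in I$, $\nu>2$ and $v(1-v^2/3)>\Lambda$. Set $x=0$ elsewhere. Put $S_*=\nu^2x$, fix $\Lambda$ by $\int S_*d\nu=\pi W$, and let $n_*=\mathcal N_0[S_*]$.

**Theorem 4.** Among admissible sequences of constant polarization, the largest limiting density is $n_*$. It is attained by linearly polarized linear chirps with spectrum tending to $S_*$, and by no sequence with $\delta\neq0$. Every admissible sequence, of any polarization history, satisfies

$$
\limsup n\le\left[1+\frac{4v_2^4}{5(3-v_2^2)^2}\right]n_*<\frac65\,n_*,\qquad v_2^2=1-\frac4{\nu_2^2}. \tag{15}
$$

For $\nu_2\le3$ the bracket is at most $126/121$.

### E. Comparison with published values

The pulses of Ref. [3] have $\tau=10$, so the following hand evaluation is only an indicative check. For $e^2E_0^2=0.02$, $\omega=0.6$ and $b=0.06$, Eq. (8) gives $x=S_+(2)/4\approx0.017$ at threshold.

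The dominant sweep then has a spin-summed peak occupation of about $0.033$. Table II of Ref. [3] lists $0.0341$ to $0.0370$. Equation (10) gives a relative polarization splitting below $x/2$, that is, below one percent, consistent with the reported degeneracy.

The tabulated density $8.7\times10^{-4}$ does not match $\mathcal N_\delta[S_+]\approx1.4\times10^{-4}$. It is close to the integral of the same spectrum over the plane $q_3=0$ with measure $d^2q/(2\pi)^2$, about $8\times10^{-4}$. This suggests a difference in the integration measure, which we cannot confirm.

## IV. Momentum spectra

We first prove Theorem 1. Write $s=t/\tau$, $w(s)=\omega+2\beta s$ and

$$
\mathbf F=\tau^{-1/2}\sum_{j=\pm1}\mathbf F_j(s)e^{-ij\Phi},\qquad\mathbf F_1=\bar{\mathbf F}_{-1}=g\,\mathbf e_\delta/2 .
$$

Van der Corput's second-derivative estimate bounds $\mathbf a$ uniformly in $\tau$. Where $|w|\ge1/2$, integration by parts from $t=\pm\infty$ gives

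$$
\mathbf p(t)=\mathbf p_*+\tau^{-1/2}\sum_{j=\pm1}\frac{\mathbf F_je^{-ij\Phi}}{-ijw}+O(\tau^{-3/2}), \tag{16}
$$

with $\mathbf p_*=\mathbf q$ for $w<0$ and $\mathbf p_*=\mathbf q+\mathbf d$ for $w>0$.

Fix $\mathbf q$, and define $s_\pm$ by $w(s_\pm)=\pm2\Omega(\mathbf p_*)$. Removing the small windows $|s-s_\pm|\le\ell$ leaves three intervals $J_0,J_1,J_2$. On them, $2\Omega(\mathbf p(t))\pm w$ stays away from zero for large $\tau$. All estimates below are uniform for bounded $\mathbf d$, and $\tau\to\infty$ is taken before $\ell\to0$.

### A. Evolution between the resonances

We claim that the propagator between any two times in one $J_i$ is diagonal up to $o(1)$, uniformly in those times.

For real momenta Eq. (2) is unitary, so the flow of Eq. (3) preserves the metric $|dr|/(1+|r|^2)$. The distance between an exact and an approximate solution therefore grows by at most the time integral of the modulus of the residual. Take

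$$
r_1=\tau^{-1/2}\sum_{j=\pm1}\frac{\mathbf F_j\cdot\boldsymbol\theta(\mathbf p)}{i(2\Omega(\mathbf p)-jw)}\,e^{-ij\Phi},
$$

with the exact momentum $\mathbf p(t)$. Since $\dot{\mathbf p}=\mathbf F$, its residual in Eq. (3) is

$$
\tau^{-1}\sum_{j=0,\pm2}\rho_j(\mathbf p,s)e^{-ij\Phi}+O\big(\tau^{-3/2}(|g|+|g'|)\big),\qquad|\rho_j|\le C_\ell\,g^2 .
$$

The transition amplitude across any subinterval $J'$ is thus at most $C_\ell\int_{J'}g^2ds+o(1)$.

Now subtract $\tau^{-1}\sum_j\rho_je^{-ij\Phi}/[i(2\Omega-jw)]$ from $r_1$. By Eq. (16), the new denominators are small only near the two points with $|w|=\Omega(\mathbf p_*)$. Outside fixed neighborhoods of these points, the new residual has time integral $O(\tau^{-1/2})$. Inside them we use the previous estimate. Transition amplitudes are subadditive over consecutive intervals, and the neighborhoods can be made arbitrarily short. This proves the claim.

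### B. Passage through a resonance

In the window around $s_+$, insert Eq. (16) into Eq. (2) and multiply $\psi_\pm$ by $e^{\pm i\Phi/2}$. The generator becomes

$$
-\tfrac i2\Delta\sigma_3+\tau^{-1/2}\sum_{|j|\le2}M_j(s)e^{-ij\Phi}+O(\tau^{-1}),\qquad\Delta=-2\beta(s-s_+).
$$

Here $M_0$ is anti-Hermitian and off-diagonal, with upper entry $M=\mathbf F_1\cdot\boldsymbol\theta(\mathbf p_*)$.

For small $\ell$ we have $|\Delta|\le1/2$ and $|w|\ge3/2$. Hence, for $j\ne0$, the equations

$$
-ijwZ_j+\tfrac i2\Delta[\sigma_3,Z_j]=M_j
$$

have smooth bounded solutions. The change of variables $1+\tau^{-1/2}\sum_{j\neq0}Z_je^{-ij\Phi}$ removes the oscillating terms. It leaves a remainder $O(\tau^{-1})$ with a constant independent of $\ell$.

Up to an error $O(\ell)+o(1)$ in the propagator, the equation in $u=\sqrt\tau(s-s_+)$ is therefore

$$
\frac{d\psi}{du}=\big[i\beta u\,\sigma_3+M_0(s_++u/\sqrt\tau)\big]\psi .
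$$

On $|u|\le L$ the coupling tends to a constant. On $L\le|u|\le\ell\sqrt\tau$, the approximate solution $r=iM/2\beta u$ has residual $O(u^{-2}+\tau^{-1/2}|u|^{-1})$. These two pieces have transition amplitudes $O(1/L)+o(1)$.

For constant $M$ on the whole line, the Landau-Zener formula [8] gives the transition probability $1-e^{-\pi|M|^2/\beta}$. By Eq. (5), $|M|^2=g^2\kappa_\lambda/16\Omega^2$. Letting $L\to\infty$, the window has transition probability $P^+_\lambda+O(\ell)+o(1)$.

At $s_-$ the resonant coefficient is $\mathbf F_{-1}$. Conjugating $\mathbf e_\delta$ reverses $\lambda$ in Eq. (4), which gives $P_\lambda^-$.

### C. Interference and number density

The full propagator is $D_2U_+D_1U_-D_0+o(1)$, where $U_\pm$ belong to the windows and the $D_i$ are diagonal. Hence, for some phase $\Psi$ depending on $\mathbf q$, $\lambda$ and $\tau$,

$$
f_\lambda=\left|\sqrt{P^+_\lambda(1-P^-_\lambda)}+e^{i\Psi}\sqrt{P^-_\lambda(1-P^+_\lambda)}\right|^2+o(1). \tag{17}
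$$

To average the interference term, take $q_3\ne0$ and replace $q_3$ by $q_3+\chi/\tau$ with $0\le\chi\le X$. The generator changes by $-i\sigma_3\chi q_3/(\tau\Omega)+O(\tau^{-3/2})$. The matrices $U_\pm$ change by $O(X\ell)+o(1)$, and the outer factors stay diagonal up to $o(1)$.

On $J_1$, Sec. IV A shows that $\sigma_3$ is constant up to $o(1)$ in the interaction picture. Thus $D_1$ acquires the factor $e^{-i\chi T\sigma_3}$, where $T=q_3\int_{J_1}ds/\Omega$ is bounded away from zero. The average of $f_\lambda$ over $\chi$ is therefore

$$
P_\lambda^++P_\lambda^--2P_\lambda^+P_\lambda^-+O(1/X)+O\big((1+X)\ell\big)+o(1).
$$

The shift changes the integral of $f_\lambda$ over a fixed ball by $O(X/\tau)$. Let $\tau\to\infty$, then $\ell\to0$, then $X\to\infty$. Since $0\le f_\lambda\le1$, bounded convergence gives Eq. (9) restricted to any ball.

Equation (24) below, whose proof is independent of this section, controls large momenta. It applies because $\sup|\mathbf a|$, $\sup|\mathbf F|$, $W$ and $\int|\dot{\mathbf F}|^2dt$ are bounded in $\tau$. Choosing first $\varepsilon$ small and then $k_0$ large makes the tail uniformly small. This proves Theorem 1. ∎

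### D. Linear, elliptic and circular polarization

We now prove Theorem 2. For a uniformly distributed unit vector $\hat{\mathbf p}$, let

$$
K_\zeta=1-|\mathbf e_\delta\cdot\hat{\mathbf p}|^2+\zeta\hat p_3=\left|\sqrt{1+\zeta}\;u-\sqrt{1-\zeta}\,(1-u)e^{2i\varphi}\right|^2 .
$$

Here $u=(1+\hat p_3)/2$ is uniform on $[0,1]$ and $\varphi$ is the azimuth. Up to normalization this is a spin-one Husimi function, whose entropy was studied in Ref. [14]. Averaging over $\varphi$ and then over $u$ gives

$$
\langle K_\zeta^j\rangle=\frac{(j!)^2}{(2j+1)!}\sum_{l=0}^j\binom{2l}l\binom{2j-2l}{j-l}(1+\zeta)^l(1-\zeta)^{j-l}.
$$

The sum is the coefficient of $z^j$ in

$$
\big[(1-4z)^2-16\zeta^2z^2\big]^{-1/2}=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac1{1-4z(1+\zeta\cos\vartheta)} .
$$

Bounded random variables are determined by their moments. So $K_\zeta$ has the same distribution as $K_0(1+\zeta\cos\vartheta)$, with $\vartheta$ uniform and independent of $K_0$.

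In Eq. (5), $\mu/\Omega=(1-v^2+v^2\hat p_3^2)^{1/2}\ge v^2|\hat p_3|$. Reducing the spin splitting increases the spin average of the concave function $h$. This, followed by Jensen's inequality in $\vartheta$, yields

$$
Y_\delta\le\big\langle h\big(x(1-v^2+v^2K_\zeta)\big)\big\rangle<\big\langle h\big(x(1-v^2+v^2K_0)\big)\big\rangle=Y_0 .
$$

For the lower bound, use $h(x\kappa_+)+h(x\kappa_-)\ge h(x\kappa_++x\kappa_-)$. The mean $(\kappa_++\kappa_-)/2$ is a convex combination of $1-v^2\hat p_1^2$ and $1-v^2\hat p_2^2$. Concavity then gives $2Y_\delta(x,v)\ge Y_0(2x,v)$.

Finally, $Y_1/Y_0\to h(2x)/2h(x)$ as $v\to0$, and this tends to $1/2$ as $x\to\infty$. Near threshold a circular sweep fills only one spin state, whereas a linear sweep fills both. ∎

## V. Complex-momentum analysis

An imaginary part in the momentum damps the upper level, which makes perturbation theory uniform in time. Subharmonicity then transfers the information back to real momenta. All constants in this section are absolute.

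### A. The basic estimate

**Lemma.** Let $\varepsilon\le\varepsilon_0$, $k_0>0$ and $\eta=\varepsilon^2k_0$. If $\sup|\mathbf a|\le\varepsilon^3k_0$ and $\sup|\mathbf F|\le\varepsilon^3k_0^2$, then

$$
\int_{|\mathbf q|>2k_0}f_\lambda\,d^3q\le(1+C\varepsilon)\int_{|\mathbf q|>k_0}h(\Gamma^\eta_\lambda)\,d^3q+C\varepsilon W . \tag{18}
$$

*Proof.* Fix a direction $\hat{\mathbf q}$ and $k\ge k_0$. Put $\Omega_k=\sqrt{1+k^2}$ and $v=k/\Omega_k$. The hypotheses imply $|\mathbf a|\le\varepsilon\eta$ and $|\mathbf F|/\Omega_k\le\varepsilon\eta v$. Continue to $\mathbf q=z\hat{\mathbf q}$ with $z$ in the half-disc

$$
\mathcal D=\{z:\ |z-k|\le\varepsilon k_0,\ \ y:=-\mathrm{Im}\,z\ge0\}.
$$

*Step 1: an upper bound on $\mathcal D$.* The vector $(p_1,p_2,\mu)$ stays within $C\varepsilon\Omega_k$ of its value at $z=k$, $\mathbf a=0$, and its imaginary part is $O(y)$. By homogeneity, $\mathbf c,\boldsymbol\theta,\boldsymbol\theta^\sharp$ are $O(\Omega_k^{-1})$ there, with derivatives $O(\Omega_k^{-2})$. Also $\mathrm{Im}\,\Omega^2=-2y(\mathrm{Re}\,z+\hat{\mathbf q}\cdot\mathbf a)$. It follows that

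$$
\mathrm{Im}(\Omega+\mathbf F\cdot\mathbf c)=-yv\,(1+O(\varepsilon)),\qquad\big|\boldsymbol\theta-\overline{\boldsymbol\theta^\sharp}\big|\le Cy/\Omega_k^2 .
$$

Divide both amplitudes in Eq. (2) by $\exp[i\int^t(\Omega+\mathbf F\cdot\mathbf c)]$. Call the results $\tilde\psi_\pm$, normalized by $\tilde\psi_+(-\infty)=0$ and $\tilde\psi_-(-\infty)=1$. Since $\mathbf F$ is integrable and the upper level is not amplified, their Volterra series converge uniformly on $\mathcal D$. Thus $\alpha(z)=\tilde\psi_-(\infty)$ is continuous on $\mathcal D$ and holomorphic inside. On the real diameter, $|\alpha|^2=1-f_\lambda$.

The norm $Q=|\tilde\psi_+|^2+|\tilde\psi_-|^2$ satisfies

$$
\dot Q=-4yv(1+O(\varepsilon))|\tilde\psi_+|^2+O\big(y|\mathbf F|\Omega_k^{-2}\big)|\tilde\psi_+||\tilde\psi_-| . \tag{19}
$$

Completing the square gives $\dot Q\le Cy|\mathbf F|^2Q/(k\Omega_k^3)$. Hence, on all of $\mathcal D$,

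$$
\log|\alpha|^2\le CB,\qquad B:=\frac{\varepsilon k_0W}{k\Omega_k^3}=\frac{\eta W}{\varepsilon v\Omega_k^4}. \tag{20}
$$

*Step 2: a lower bound at $z=k-i\eta$.* At this point Eq. (3) gives

$$
\frac{d|r|}{dt}\le-\eta v|r|+\frac{C|\mathbf F|}{\Omega_k}(1+|r|^2).
$$

Since $r(-\infty)=0$, we have $|r|\le C\varepsilon$ at all times. The same inequality then shows that $r\in L^2$ and $r(\infty)=0$, so $Q(\infty)=|\alpha|^2$. Divide Eq. (19) by $Q$ and integrate. With $\|\cdot\|$ the $L^2$ norm in time,

$$
-\log|\alpha|^2\le4\eta v(1+C\varepsilon)\|r\|^2+\frac{C\eta\sqrt W}{\Omega_k^2}\|r\|\le4\eta v(1+C'\varepsilon)\|r\|^2+C'B .
$$

Compare $r$ with the retarded solution of

$$
\dot r_0=-2i(\Omega_k-i\eta v)\,r_0+\mathbf F\cdot\boldsymbol\theta_0,
$$

where $\boldsymbol\theta_0$ is taken at the real momentum $k\hat{\mathbf q}$. We have

$$
\Omega^2-(\Omega_k-i\eta v)^2=2z\,\hat{\mathbf q}\cdot\mathbf a+\mathbf a^2-\eta^2(1-v^2)=O(\varepsilon\eta k).
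$$

So the terms of Eq. (3) omitted from the equation for $r_0$ are bounded by $C\varepsilon\eta v|r|+C\eta|\mathbf F|/\Omega_k^2$. The retarded Green function has $L^1$ norm $1/(2\eta v)$, and Young's inequality gives

$$
\|r-r_0\|\le C\varepsilon\|r\|+C\sqrt W/(v\Omega_k^2).
$$

By Plancherel's theorem, $4\eta v\|r_0\|^2=\Gamma^\eta_\lambda(k\hat{\mathbf q})$. Combining these estimates,

$$
-\log|\alpha(k-i\eta)|^2\le(1+C\varepsilon)\,\Gamma^\eta_\lambda(k\hat{\mathbf q})+CB . \tag{21}
$$

The pulse duration has not entered.

*Step 3: return to real momenta.* Let $\varrho(u)\,du$ be the harmonic measure of $\mathcal D$, seen from $k-i\eta$, restricted to the points $k+u$ of the diameter. It is independent of $k$ and has mass $1-\frac4\pi\arctan\varepsilon$.

The function $\log|\alpha|^2$ is subharmonic. We use Eq. (20) on the arc and Eq. (21) at the interior point. With $G=-\log(1-f_\lambda)$ along the ray, this gives

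$$
\int\varrho(u)\,G(k+u)\,du\le(1+C\varepsilon)\Gamma_\lambda^\eta+CB .
$$

Now $f_\lambda=h(G)$, where $h$ is increasing and concave with $h(0)=0$ and $h'\le1$. Jensen's inequality yields

$$
\int\varrho(u)\,f_\lambda\big((k+u)\hat{\mathbf q}\big)\,du\le(1+C\varepsilon)\,h(\Gamma^\eta_\lambda)+CB . \tag{22}
$$

Multiply by $k^2$ and integrate over $k\ge k_0$. Since $|u|\le\varepsilon k_0$, the left side is at least $(1-C\varepsilon)\int_{2k_0}^\infty k^2f_\lambda\,dk$. The error term integrates to

$$
\int_{k_0}^\infty k^2B\,dk=\frac{\varepsilon k_0W}{\sqrt{1+k_0^2}}\le\varepsilon W .
$$

Integration over directions proves Eq. (18). ∎

### B. Proof of Theorem 3

In Eq. (11), use $|\boldsymbol\theta|\le C/\Omega$, $k^2dk/\Omega^2=v\,d\Omega$ and

$$
\frac{\eta v^2}{(\nu-2\Omega)^2+4\eta^2v^2}\le\frac{\eta}{(\nu-2\Omega)^2+4\eta^2}.
$$

This gives, for every $R>0$,

$$
\int\Gamma_\lambda^\eta\,d^3q\le CW,\qquad\int_{|\mathbf q|>R}\Gamma^\eta_\lambda\,d^3q\le C\int_R^\infty|\hat{\mathbf F}|^2d\nu+\frac{C\eta W}R . \tag{23}
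$$

Under the hypotheses of the Lemma, we obtain the tail estimate used in Sec. IV C:

$$
\int_{|\mathbf q|>2k_0}f_\lambda\,d^3q\le\frac C{k_0^2}\int|\dot{\mathbf F}|^2dt+C\varepsilon W . \tag{24}
$$

For part (a), apply the Lemma with $k_0=\varepsilon$. The omitted ball contributes at most $C\varepsilon^3$, because $f_\lambda\le1$. The first bound in Eq. (23) absorbs the factor $1+C\varepsilon$.

For part (b), first pass to the limit of the sequence at fixed $\varepsilon$. Then $\Gamma^\eta_\lambda$ converges pointwise to the Poisson integral of the limiting measure. Next let $\varepsilon\to0$. By Fatou's theorem, the Poisson integral of a finite measure converges almost everywhere to the density of its absolutely continuous part.

Both limits commute with integration over a ball, since $h\le1$. The remainder is uniformly small by Eq. (23), because a convergent sequence of finite measures is tight. ∎

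### C. Proof of Theorem 4

Any admissible sequence has a subsequence along which $n$ tends to its upper limit and the spectral measures converge. The limit is supported in $I$, and $S=\mathrm{tr}\,\mathsf S$ satisfies $\int S\,d\nu\le\pi W$. For constant polarization, Theorem 3 gives $\limsup n\le\mathcal N_\delta[S]$.

Maximizing $\mathcal N_\delta$ is a water-filling problem of the kind familiar from information theory [15]. At each $\nu>2$, the function $vY_\delta(x,v)-\Lambda x$ is strictly concave in $x$. Its maximum lies at $x=0$ if $v\langle\kappa\rangle\le\Lambda$, and at $v\,\partial_xY_\delta=\Lambda$ otherwise. For $\delta=0$ this is Eq. (14).

The corresponding fluence decreases continuously from infinity to zero as $\Lambda$ grows, so it can be set to $W$. Integrating the pointwise maximum shows that this spectrum maximizes $\mathcal N_\delta$. By Theorem 2, the maximum for $\delta\ne0$ is strictly below $n_*$.

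To attain $n_*$, approximate $S_*$ in $L^1$ by spectra $S$ whose square roots are smooth and supported inside $I$. Take $\delta=0$ and

$$
g(s)^2=\frac{4\beta}\pi\,S(\omega+2\beta s)
$$

in Eq. (7). Then $\xi=O(\tau^{-1/2})$, and $|\hat{\mathbf F}|^2\to S$ in $L^1$ by stationary phase and Plancherel's theorem. Theorem 1 gives $n\to\mathcal N_0[S]$. Since $h'\le1$, the functional $\mathcal N_0$ is Lipschitz in $L^1$. A diagonal sequence is therefore admissible and has $n\to n_*$.

For general polarization, Eq. (4) shows that the argument of $h$ in Eq. (13) has shell average $x\bar\kappa$, where $x=S/\nu^2$ and $\bar\kappa=1-v^2/3$. By concavity, the shell average of $h$ is at most $h(x\bar\kappa)$.

To compare this with linear polarization, note that $h(x\kappa)/\kappa=\int_0^xe^{-\kappa t}dt$ is convex in $\kappa$. Jensen's inequality with weight $\kappa/\bar\kappa$ gives, for $\delta=0$,

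$$
Y_0(x,v)\ge\frac{\bar\kappa^2}{\langle\kappa^2\rangle}\,h\!\left(x\frac{\langle\kappa^2\rangle}{\bar\kappa}\right)\ge\frac{\bar\kappa^2}{\langle\kappa^2\rangle}\,h(x\bar\kappa),\qquad\frac{\langle\kappa^2\rangle}{\bar\kappa^2}=1+\frac{4v^4}{5(3-v^2)^2}.
$$

The last ratio increases with $v$. Integrating over the band and using $\mathcal N_0[S]\le n_*$ proves Eq. (15). ∎

## VI. Summary and Conclusions

For weak, long pulses of fixed fluence and bandwidth, the spectrum and number density produced by the field (1) are given by Eqs. (17) and (9). In this limit the chirp enhancement is due to Landau-Zener passage through the one-photon resonance. The polarization degeneracy holds only while occupations are small. For a single sweep, linear polarization always yields more pairs, up to twice as many as circular polarization.

Chirps are also optimal. When the field and vector potential are small, no waveform with the same power spectrum and constant polarization produces more pairs in the limit. At given fluence and bandwidth, the best pulse of constant polarization is a linearly polarized chirp with the spectrum (14).

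The results have three limitations. The constants in Eq. (12) have not been evaluated, so we do not claim optimality at the finite field strengths of Refs. [3,7]. We have not decided whether time-dependent polarization realizes any part of the margin allowed by Eq. (15). Finally, back-reaction and spatial gradients lie outside the model, and for bands entirely below $2m$ the limiting yield is zero, so the theorems do not rank such pulses.
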